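# Optimal Positivity Conditions for Generalised Schwarzschild Space-Times at Finite Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values the two metric functions of a static, spherically symmetric deformation of the Schwarzschild space-time can take at a finite radius, given the mass and an energy condition. For each of the null, weak, dominant and strong conditions we find the exact allowed region, without expanding the deformation or assuming the two functions to be equal. The regions imply linear inequalities between the deformation functions, with the optimal constants $2^{1/3}$, $2/\sqrt e$, $4-2\sqrt2$ and $1$. For black holes we also find the smaller regions allowed by the null, weak and strong conditions. In particular, we obtain in closed form the largest redshift that the null energy condition permits at a given radius.

## 1 Introduction

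Every metric solves the Einstein equation for some energy momentum tensor. The equation restricts the geometry only once this tensor is required to be physically reasonable. The usual requirements are the null, weak, dominant, strong and flux energy conditions (NEC, WEC, DEC, SEC and FEC) [1, 2]. D'Alise, Fabiano, Frattulillo, Hohenegger, Iacobacci, Pezzella and Sannino [3] proposed to use them as a model independent guide to deformations of the Schwarzschild space-time (see [4] for a review). They considered

$$g=-h\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\chi}{r}\phi(r),\qquad h=1-\frac{2\chi}{r}\psi(r),\tag{1}$$

where $\chi>0$ is the mass and $\phi,\psi\to1$ at infinity.

For general deformations, [3] showed that the NEC implies $\psi\ge\phi$, and that the WEC also implies $\phi'\ge0$ and $\phi\le1$. The conditions involving the tangential pressure were analysed only for $f=h$, or in an asymptotic expansion, where they confine the leading coefficients to wedges. Their content at finite distance was left open. In particular, no upper bound on $\psi$ was obtained for $f\neq h$.

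Several other works are close to this problem. Yang and Lü [5] introduced a mass function that is monotonic under the NEC and bounded photon spheres and shadows. With this function, Yang, Li and Cai [6] showed that the NEC bounds the horizon radius by $2\chi$, also for $f\ne h$. Wang and Battista [7] recover $h\le f$ and construct NEC metrics with $f=h$, while [8, 9] bound quantities at the horizon and the photon sphere. Sharp bounds on $f$ alone, for regular bodies with non-negative pressures, were found in [10, 11]. To our knowledge, the joint range of $f$ and $h$ has not been determined.

In this paper we find this range at every radius $z>2\chi$, assuming the energy condition only for $r\ge z$. The result is eq. (20). Its simplest consequence is a wedge that holds at finite distance,

$$0\le\psi(z)-\phi(z)\le\Lambda\,\big(1-\phi(z)\big),\qquad
\begin{array}{c|cccc}&\text{NEC}&\text{WEC}&\text{DEC}&\text{SEC}\\ \hline \Lambda&2^{1/3}&2/\sqrt e&4-2\sqrt2&1\end{array}\tag{2}$$

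All four constants are optimal. For the WEC and DEC constants we assume $\phi(z)\ge0$, which holds automatically for black holes and regular stars obeying these conditions.

Section 2 sets up the field equations and three families of extremal geometries. Section 3 derives the allowed regions. Section 4 proves (2) and applies it to the expansions of [3]. Section 5 treats black holes, Section 6 gives examples and Section 7 concludes. Two appendices construct the smooth metrics that show optimality.

## 2 Static Spherical Geometry in the Affine Parameter

We take $f\in C^1$ and $h\in C^2$, both positive on $[z,\infty)$. A subscript $0$ on a function of $r$ denotes its value at $r=z$. We write $h_S(r)=1-2\chi/r$.

### 2.1 Energy Momentum Tensor

Let $(E,P,Q)=8\pi r^2(\epsilon,p_\parallel,p_\perp)$ be the rescaled energy density, radial pressure and tangential pressure. The Einstein equation reads

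$$rf'=1-f-E,\qquad \frac{rh'}{h}=\frac{P+1-f}{f},\qquad rP'=2Q-\frac{(E+P)(P+1-f)}{2f}.\tag{3}$$

Set $k=\sqrt{h/f}$, so that $rk'/k=(E+P)/(2f)$. The affine parameter of radial light rays obeys $\lambda'=k$. We use it as a coordinate, as in [12], and denote $d/d\lambda$ by a dot. Define

$$B=\frac h{r^2},\qquad v=r\sqrt{fh},\qquad K=\frac{r^2\dot h}{2},\qquad w=v-K=-\frac{r^4\dot B}{2}.\tag{4}$$

Here $K$ is the Komar mass, and $(r-w)/3$ is the mass function of [5, 6]. Eq. (3) is equivalent to

$$\dot r=\frac{v}{rh},\quad \dot h=\frac{2(v-w)}{r^2},\quad \dot v=1-\frac{E-P}{2},\quad \dot w=1-E-Q,\quad P=\frac{v(3v-2w)}{r^2h}-1.\tag{5}$$

In particular, $2\dot K=E+P+2Q$. The Schwarzschild metric has $r=\lambda$, $v=\lambda-2\chi$ and $w=\lambda-3\chi$.

### 2.2 Physicality Conditions

The conditions we impose are

$$\begin{aligned}&\text{NEC: } E+P\ge0,\ E+Q\ge0, &&\text{WEC: NEC and } E\ge0,\\ &\text{DEC: } E\ge|P|,|Q|, &&\text{SEC: NEC and } E+P+2Q\ge0,\end{aligned}\tag{6}$$

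and the FEC, $|E|\ge|P|,|Q|$. Except in Section 3.5, we always assume the NEC. Then $k$ is non-decreasing and tends to $1$, so that $h\le f$ [3]. Furthermore, $\lambda-r$ is non-increasing and $\lambda-w$ is non-decreasing.

Since $\psi$ converges, the mean value theorem gives a sequence $r_j\to\infty$ along which $r\psi'\to0$. We have $k=1+o(1/r)$, $kw=r-3\chi\psi+\chi r\psi'$ and $kK=\chi(\psi-r\psi')$. Along the sequence, therefore, $r-w\to3\chi$ and $K\to\chi$. It follows that $\lambda-r=(\lambda-w)-(r-w)$ is bounded below and converges. We fix the additive constant in $\lambda$ so that the limit vanishes. Then

$$r\le\lambda,\qquad \lambda-r\to0,\qquad w\ge\lambda-3\chi.\tag{7}$$

Since $1\le\dot r=1/k\le1/k_0$, we also have

$$z+\lambda-\lambda_0\le r\le\min\Big\{\lambda,\ z+\frac{\lambda-\lambda_0}{k_0}\Big\}.\tag{8}$$

Finally, integrating $\dot B=-2w/r^4$ from infinity gives

$$B\ge B[r],\qquad\text{where}\qquad B[\rho](\lambda):=\int_\lambda^\infty\frac{2(\lambda_1-3\chi)}{\rho(\lambda_1)^4}\,d\lambda_1 .\tag{9}$$

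### 2.3 Extremal Equations of State

For $\sigma\in\{-1,0,1\}$, a *$\sigma$-bubble* of radius $R>2\chi$ consists of three parts:

- the Schwarzschild metric of mass $\chi$ for $r>R$;
- a domain wall at $r=R$, across which $r,h,w$ are continuous, while $v$ is at least as large inside as outside;
- an interior with $E=\sigma P$ and $Q=-E$.

The wall is a thin shell [13] whose tension equals its energy density. By (5), the pressure on its inner side, which we label by $R$, is

$$P_R=\frac{(1-k_R)(k_R+3h_R)}{k_R^2},\qquad k_R\le1.\tag{10}$$

Appendix A shows that $P\ge0$ in the interior. It also shows that for $\sigma=-1,0,1$ the bubbles are limits of smooth metrics obeying the NEC, WEC and DEC respectively.

Fix $z>2\chi$, $R\ge z$ and $I\ge h_S(z)^{1+\sigma}$. We now show that exactly one $\sigma$-bubble of radius $R$ has $fh^\sigma=I$ at $r=z$. We denote its value of $h(z)$ by $H_\sigma(I,R)$. In each case $H_\sigma$ is continuous in $R$, and $H_\sigma(I,z)=h_S(z)$.

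**(a) $\sigma=-1$.** Here $k=I^{-1/2}$ is constant. The interior is Schwarzschild–anti-de Sitter,

$$h=k^2-\frac{2k\mu}{r}+Ar^2,\qquad 3\mu=kr-w=3\chi-(1-k)R.\tag{11}$$

Fixing $A$ by $h(R)=h_S(R)$ and writing $x=z/R$, we find

$$H_{-1}=k\,h_S(z)+(1-k)\,x^2h_S(R)+k(1-k)\frac{(1-x)^2(2+x)}{3x}.\tag{12}$$

**(b) $\sigma=0$.** Here $f=F(r):=1-(1-I)z/r$, and $P\sqrt h$ is constant by (3). Integrating $rk'=P\sqrt h/(2F^{3/2})$ from $k_R=\sqrt{h_S(R)/F(R)}$ gives

$$H_0=I\left(k_R-\frac{P_R\sqrt{h_S(R)}}{2}\int_z^R\frac{dr}{rF^{3/2}}\right)^2.\tag{13}$$

The function $k$ cannot reach zero at any $r>2\chi$. This follows by applying (18) below to the smooth approximations; the proof of (18) uses only case (a).

**(c) $\sigma=1$.** The interior is the massless scalar solution [14]. Let $s=\lambda-\lambda_0$, and let the wall lie at $s=L$. Then $v=v_0+s$ with $v_0=z\sqrt I$, and $K=v_0+L+3\chi-R$ is constant. The function $y=r^2h$ obeys $\dot y=2(v+K)$, and $\dot r/r=v/y$. Hence

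$$\begin{gathered}y(s)=R(R-2\chi)-(L-s)(4v_0+6\chi-2R+3L+s),\\ \int_0^L\frac{v_0+s}{y(s)}\,ds=\log\frac Rz,\qquad H_1=\frac{y(0)}{z^2}.\end{gathered}\tag{14}$$

The wall requires $L\ge L_*=\max\{0,R-2\chi-v_0\}$, so that $K\ge\chi$. In this range $y$ increases with $s$, and $\partial_Ly=-2(v_0+K+2L-s)<0$. The integral therefore increases strictly with $L$, and it diverges when $y(0)$ reaches zero. At $L=L_*$ it equals either $0$ or $\log\big(R/(v_0+2\chi)\big)$, neither of which exceeds $\log(R/z)$. Thus (14) has exactly one solution $L$, which depends continuously on $R$.

## 3 Energy Conditions at Finite Distance

In this Section $z>2\chi$. The energy condition is imposed on $[z,\infty)$, and nothing is assumed about smaller radii.

### 3.1 NEC

We first show that

$$\lambda_0\le3\chi\quad\Longrightarrow\quad h_0\ge h_S(z).\tag{15}$$

The function $B_S=h_S/r^2$ is maximal at $r=3\chi$. By (7) and (9), at $\lambda=3\chi$ we have $B\ge B_S(3\chi)\ge B_S(r)$. For $\lambda\le3\chi$,

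$$B'=-\frac{2kw}{r^4}\le\frac{2k(3\chi-\lambda)}{r^4}\le\frac{2(3\chi-r)}{r^4}=B_S'.$$

Integrating inwards proves (15). A similar splitting at $3\chi$ is used in [6].

If $\lambda_0>3\chi$, the integrand in (9) is positive, and we may replace $r$ by its upper bound in (8). For $\lambda_0=z$ this bound is $r=\lambda$, which gives $h_0\ge h_S(z)$. Otherwise $k_0<1$, and the bound is the function $r(\lambda)$ of a $(-1)$-bubble. In all cases,

$$h_0\ge H_{-1}(f_0/h_0,R),\qquad\text{with}\quad R=z\quad\text{or}\quad(1-k_0)R=\lambda_0-k_0z.\tag{16}$$

To extract an explicit inequality, we use $h_S(z)\le h_S(R)\le1$ in (12):

$$\frac{H_{-1}}{h_S(z)}\ge k^2+(1-k)\Big[\frac{3+k}{3}x^2+\frac{2k}{3x}\Big].$$

The bracket is minimal at $x^3=k/(3+k)$, so

$$h_0\ge h_S(z)\Big[k_0^2+(1-k_0)\,k_0^{2/3}(3+k_0)^{1/3}\Big].\tag{17}$$

Since $k^{4/3}\ge1-\frac43(1-k)$ and $3^{1/3}>\frac43$, the bracket in (17) is at least $k_0^{2/3}$. The NEC therefore implies

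$$f(z)\,h(z)^2\ge\Big(1-\frac{2\chi}z\Big)^3.\tag{18}$$

We note three points.

- Together with $h\le f$, eq. (18) gives $\phi\le1$. In [3] this required either the WEC or $f=h$.
- If $\phi(z)=1$ at a single radius, the metric is Schwarzschild for all $r\ge z$. Indeed, (18) then forces $h_0=f_0$, so $r=\lambda$ and (9) is an equality.
- No positive lower bound on $fh^p$ exists for $p>2$, as one sees by taking $x=k^{1/3}\to0$ in (12).

### 3.2 WEC and DEC

Set $\sigma=0$ for the WEC and $\sigma=1$ for the DEC, and let $I=f_0h_0^\sigma$. By (18) and $h\le f$, we have $I\ge h_S(z)^{1+\sigma}$. We claim that $h_0\ge H_\sigma(I,R)$ for some $R$.

If $h_0\ge h_S(z)$ we take $R=z$, so we assume $h_0<h_S(z)$. Section 3.1 then gives $\lambda_0>\max\{z,3\chi\}$ and $f_0>h_S(z)$.

The WEC implies $f\le F$ by (3), and the DEC implies $v\le v_0+\lambda-\lambda_0$ by (5). Both statements take the form

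$$\frac{d\,\Phi(r)}{d\lambda}\le\Gamma(\lambda,B),\qquad
\begin{cases}\Phi=\int_z^r r_1F(r_1)^{-1/2}dr_1,\quad \Gamma=B^{-1/2}&\text{(WEC)},\\[2pt] \Phi=(r^4-z^4)/4,\quad \Gamma=(v_0+\lambda-\lambda_0)/B&\text{(DEC)}.\end{cases}\tag{19}$$

A larger $r$ lowers $B[r]$, and a lower $B$ allows a larger $r$. We can therefore use a monotone iteration, as in the method of sub- and supersolutions.

For continuous $\rho$ with $r\le\rho\le\lambda$, define

$$S[\rho](\lambda)=\Phi^{-1}\Big(\int_{\lambda_0}^\lambda\Gamma\big(\lambda_1,B[\rho](\lambda_1)\big)\,d\lambda_1\Big).$$

Because $\lambda_0>3\chi$, the map $S$ preserves order. By (9) and (19), $S[r]\ge r$.

*The function $S[r]$ meets the line $r=\lambda$.* If it did not, then $r\le S[r]<\lambda$, and so $S[r]-\lambda\to0$. Since $B[r]=\lambda^{-2}-2\chi\lambda^{-3}+o(\lambda^{-3})$, the definition of $S$ would give

$$\dot S[r]=1+\frac\delta\lambda+o(\lambda^{-1}),\qquad \delta=\begin{cases}\frac z2\big(f_0-h_S(z)\big)&\text{(WEC)},\\ v_0-\lambda_0+2\chi&\text{(DEC)}.\end{cases}$$

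For $\delta>0$ this contradicts $S[r]<\lambda$. For the WEC we already know that $\delta>0$. For the DEC, $\delta\le0$ would give $v\le\lambda-2\chi$, and hence $K\le\chi$ by (7). Then $h'=2kK/r^2\le2\chi/r^2$, so $h_0\ge h_S(z)$, contrary to assumption.

*Iteration.* Let $T\rho$ equal $S[\rho]$ up to its first contact with $r=\lambda$, and equal $\lambda$ afterwards. Then $T$ preserves order, and $r\le Tr\le\lambda$. The iterates $T^nr$ therefore increase to a limit $\bar r$, and their contact points decrease to a limit $R$.

By dominated convergence, $B[T^nr]\to\bar B:=B[\bar r]>0$ uniformly. Hence $S[T^nr]\to S[\bar r]$ locally uniformly. It follows that $\bar r=S[\bar r]\le\lambda$ on $[\lambda_0,R]$, and $\bar r=\lambda$ on $[R,\infty)$. Here $R>\lambda_0$, because $\bar r(\lambda_0)=z<\lambda_0$.

*The limit is a bubble.* Consider the metric with $\bar h=\bar r^2\bar B$ and $\bar f=\bar h\,\dot{\bar r}^2$.

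- It is Schwarzschild for $\lambda>R$.
- It has $\bar w=\lambda-3\chi$ everywhere, so $\bar w$ is continuous and $E+Q=0$.
- It saturates (19) for $\lambda<R$. Thus $E=\sigma P$ there, and $\bar f\bar h^\sigma=I$ at $r=z$.
- It has $\dot{\bar r}(R^-)\ge1$, so the jump of $\bar v$ has the required sign.

It is therefore a $\sigma$-bubble, and $H_\sigma(I,R)=z^2\bar B(\lambda_0)\le z^2B[r](\lambda_0)\le h_0$. This proves the claim.

### 3.3 SEC

Under the SEC the Komar mass is non-decreasing, so $K\le\chi$. As above, $h'\le2\chi/r^2$, and thus $h_0\ge h_S(z)$. This step is elementary and we claim no novelty for it.

### 3.4 The Allowed Regions

We have shown that $(f_0,h_0)$ lies in one of the following subsets of the positive quadrant:

$$\boxed{\begin{aligned}\text{NEC, WEC, DEC }(\sigma=-1,0,1):\quad&\mathcal R_\sigma=\Big\{h\le f,\ \ fh^\sigma\ge h_S(z)^{1+\sigma},\ \ h\ge\inf_{R\ge z}H_\sigma(fh^\sigma,R)\Big\},\\ \text{SEC}:\quad&\mathcal S=\big\{h_S(z)\le h\le f\big\}.\end{aligned}}\tag{20}$$

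These regions are *exact*. By this we mean that each of their points is a limit of values $(f(z),h(z))$ of smooth metrics of mass $\chi$ that obey the respective condition.

To see this, note that a point with $h\ge h_S(z)$ lies in $\mathcal S$. Appendix A approximates every such point by metrics obeying all four conditions. A point of $\mathcal R_\sigma$ with $\inf_RH_\sigma<h<h_S(z)$ is the value of a $\sigma$-bubble, by continuity of $H_\sigma$ in $R$. Points with $h=\inf_RH_\sigma$ are limits of these. The bubbles, too, are approximated in Appendix A.

The same continuity argument gives a fact that we use below: *if a metric obeys the NEC, WEC or DEC and has $h_0<h_S(z)$, then a corresponding bubble has the same values $(f_0,h_0)$.*

### 3.5 Flux Energy Condition

The FEC does not restrict $(f_0,h_0)$ at all. Far from the centre, set $P=0$ and let $f\ge\frac12$ be any smooth function that equals $h_S$ outside a compact interval. By (3), $|Q|=|E(1-f)|/(4f)\le|E|$. Further in we have $h=Ch_S$, where

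$$\log C=-\int\Big(\frac1f-\frac1{h_S}\Big)\frac{dr}r$$

can be any real number. A wall of positive or negative energy just outside $z$ then gives $f_0$ any positive value (Appendix A).

## 4 Conditions for the Deformation Functions

### 4.1 The Optimal Wedge

Put $D=f-h$ and $N=f-h_S$. The upper bound in (2) states that $D\le\Lambda N$ at $r=z$. This is trivial if $h_0\ge h_S(z)$, which covers both the SEC and the range $z\le2\chi$. We may thus assume $h_0<h_S(z)$, and we have to bound $d=D/N$.

**NEC.** Eq. (17) gives $f_0/h_S(z)\ge1+(1-k)k^{-4/3}(3+k)^{1/3}$, with $k=k_0<1$. Hence

$$d\le1-k^2+\frac{(1+k)k^{4/3}}{(3+k)^{1/3}}\le1-k^2+\frac{k^{5/4}+k^{9/4}}{4^{1/3}}\le1-k^2+\frac{13k^2+3}{8\cdot4^{1/3}}\le2^{1/3}.$$

The second step uses $3+k\ge4k^{1/4}$. The third uses $k^{5/4}\le(5k^2+3)/8$ and $k^{9/4}\le k^2$. The last holds because $13>8\cdot4^{1/3}$, so that the maximum is at $k=1$.

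For the WEC and DEC it suffices, by Section 3.4, to consider bubbles. We assume $\phi(z)\ge0$, that is $f_0\le1$. Since $E\ge0$, we then have $f\le1$ on all of $[z,R]$. By (3),

$$rD'=(1-f)(1-k^2)-(\sigma+k^2)P,\qquad (rN)'=-\sigma P,\qquad N_R=D_R>0.\tag{21}$$

**WEC.** The function $U=-rD'$ satisfies

$$rU'=\frac{k^2P(P+1-f)}{2f}+(1-f)(1-k^2)\ge0.$$

At the wall, (10) gives

$$2D_R-U_R=(1-k_R)\big[1+f_R(1+k_R-3k_R^2)\big]\ge(1-k_R)(1-h_R)\ge0.$$

Thus $U\le2D_R$ on $[z,R]$, and $D(z)\le D_R(1-2\log x)$. Since $N(z)=D_R/x$, we obtain $d\le x(1-2\log x)\le2/\sqrt e$.

**DEC.** Here $r^2hP$ is constant. For $q=hP/N>0$, eq. (21) gives

$$frq'=q\Big(\frac q{k^2}-f\Big)\ge q(q-1),\qquad frd'=d-q+\frac{(d-1)q}{k^2}.\tag{22}$$

At the wall, $d=1$ and $q=(k_R+3h_R)/(1+k_R)\le2$, because $h_R\le k_R^2$. Since $q'>0$ wherever $q>1$, we have $q\le2$ on $[z,R]$.

Define the non-increasing $C^1$ function

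$$\Theta(q)=\begin{cases}4-2\sqrt2,&q\le\sqrt2,\\ 4-q-2/q,&\sqrt2\le q\le2,\end{cases}$$

which satisfies $\Theta\ge1$. Wherever $d>\Theta(q)$, eq. (22) implies

$$fr\,\big(d-\Theta(q)\big)'\ge(1+q)(d-\Theta)+\Big[(1+q)\Theta-2q-q(q-1)\frac{d\Theta}{dq}\Big].$$

The bracket vanishes identically for $q\ge\sqrt2$ and is non-negative for $q\le\sqrt2$. If $d-\Theta$ were positive at $z$, it would thus remain positive up to the wall. This is impossible, since $d=1$ there. Hence $d\le4-2\sqrt2$.

**Optimality.** At fixed $x$, let first $D_R\to0$ and then $\chi/z\to0$. In this limit $\phi\to1$ and $P/D_R\to2(R/r)^{2\sigma}$. Integrating (21) gives

$$d\to\frac{3x}{1+2x^3},\qquad x(1-2\log x),\qquad\frac{2-x^2}{2-x}\qquad\text{for }\sigma=-1,0,1.\tag{23}$$

These functions reach the constants in (2) at $x=4^{-1/3}$, $e^{-1/2}$ and $2-\sqrt2$ respectively. For the SEC, the edge $h=h_S(z)$ of $\mathcal S$ has $d=1$. This completes the proof of (2).

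### 4.2 Asymptotic Expansions

In [3] the deformation is expanded as $\phi=1+\sum\omega_nu^n$ and $\psi=1+\sum\gamma_nu^n$, where $u$ is the inverse proper distance. Suppose that the series represent the metric, and the energy condition holds, for $0<u<u_c$. For the WEC and DEC, suppose also that $\phi\ge0$ there. Then (2) gives

$$\sum_n\omega_nu^n\le\sum_n\gamma_nu^n\le-(\Lambda-1)\sum_n\omega_nu^n,\qquad0<u<u_c.\tag{24}$$

This constrains all orders at once. Unlike the finite-distance conditions of [3], it involves neither the mass nor the radial coordinate, and it has no truncation error.

For comparison, let $(\omega_n,\gamma_n)$ be the first non-vanishing pair. For every $n$, eq. (3) gives

$$\frac{r^{n+1}}{2\chi}(E,P,Q)\to\Big(-n\omega_n,\ \ (n+1)\gamma_n-\omega_n,\ \ -\tfrac{n+1}2\big[(n+1)\gamma_n-\omega_n\big]\Big).$$

The NEC thus requires $\omega_n\le\gamma_n\le-\frac{n-1}{(n+1)^2}\omega_n$, as verified in [3] for $n\le5$. The slope $\frac{n-1}{(n+1)^2}$ never exceeds $1/8$. By contrast, $\Lambda-1>1/8$ for the NEC, WEC and DEC. For general smooth deformations, the asymptotic wedges therefore cannot be extrapolated to finite distance, and (2) is their optimal replacement.

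## 5 Conditions for Black Holes

We now suppose that $f,h\to0$ at a radius $z_H>0$. We assume that $f,h>0$ and that the energy condition holds for all $r>z_H$. As before, $z>2\chi$.

By (5), $kr-w$ is non-decreasing. If it were non-positive at some radius, we would have $w>0$ at all smaller radii. Then $B$ would grow inwards and could not vanish at $z_H$. Therefore

$$kr-w=K-rk(f-1)>0.\tag{25}$$

Appendix B shows that the regions (26), (28) and (30) below are exact among black holes.

### 5.1 NEC

By (7) and (25), $z-3\chi\le\lambda_0-3\chi<k_0z$. This bounds both $k_0$ and the radius $R$ in (16). With $s=\lambda-\lambda_0$, we also have $w\le k_0z+s$. Eq. (8) then gives

$$h_0\le z^2\int_0^\infty\frac{2(k_0z+s)}{(z+s)^4}\,ds=\frac{1+2k_0}3.$$

The allowed region is thus

$$1-\frac{3\chi}z\le k_0\le1,\qquad\inf_{R\ge z,\ (1-k_0)R\le3\chi}H_{-1}(k_0^{-2},R)\le h_0\le\frac{1+2k_0}{3}.\tag{26}$$

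The smallest value of $h_0$ can be found in closed form. Put $c=\chi/z$. At fixed $R$, the function (12) is concave in $k$. Its minimum therefore lies at an end of the interval $\max\{0,1-3cx\}\le k\le1$. There are three cases.

- At $k=1$ it equals $h_S(z)$.
- At $k=0$, which requires $R\le3\chi$, it equals $z^2B_S(R)\ge h_S(z)$.
- At $k=1-3cx$ it equals $x^2(1-2cx)+(1-x^2)(1-3cx)^2$.

The $x$-derivative of the last expression is $-6c(1-3cx)(1-2x^2)$. Its minimum is therefore either at $k=0$ or at $x=1/\sqrt2$, where its value is $1-2\sqrt2\,c+\frac94c^2$. Whenever this is below $h_S(z)$ we have $c<\sqrt2/3$, so $x=1/\sqrt2$ is admissible.

The largest value of $f_0$ follows from $f_0\le(1+2k_0)/(3k_0^2)$, evaluated at $k_0=1-3c$. We obtain the optimal bounds

$$0\le\psi(z)\le\max\Big\{1,\ \sqrt2-\frac{9\chi}{8z}\Big\},\qquad -\frac{z(4z-9\chi)}{2(z-3\chi)^2}\le\phi(z)\le1,\tag{27}$$

where the lower bound on $\phi$ applies for $z>3\chi$.

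A black hole obeying the NEC can thus have a larger redshift than Schwarzschild at radius $z$ exactly when $z>\frac98(1+\sqrt2)\chi$. The limiting geometry has $\mu=0$: it is a ball of anti-de Sitter space of radius $\sqrt2\,z$, bounded by a domain wall.

### 5.2 WEC

The function $r(1-f)$ is non-decreasing and positive at the horizon. The allowed region is

$$\mathcal R_0\cap\{f\le1\}.\tag{28}$$

### 5.3 SEC

Let $K_*=zk_0(f_0-1)$. By (25) and the monotonicity of $K$, we have $K_*<K\le\chi$ on $[z,\infty)$. Suppose $f_0>1$, so that $K_*>0$. The variables $X=h^2$ and $Y=r^2/h$ satisfy

$$\dot X=\frac{4K}Y\ge\frac{4K_*}{Y},\qquad\dot Y=\frac{2w}X\le\frac{2(k_0z+s)}{X}.$$

In terms of $(X,-Y)$, each right-hand side is locally Lipschitz and non-decreasing in the other variable. For such a system, a supersolution stays above the solution with the same initial data [15]. That solution is the massless scalar geometry

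$$\bar v=v_0+s,\qquad\bar y=z^2h_0+2(v_0+\bar K)s+s^2,\qquad\log\frac{\bar h}{h_0}=2\bar K\int_0^s\frac{ds_1}{\bar y(s_1)},\tag{29}$$

with $\bar K=K_*$. Hence $\bar h(\infty)\le h(\infty)=1$. Evaluating the integral, we find that the allowed region is $\mathcal S$, restricted for $f_0>1$ by

$$k_0(f_0-1)\le\frac\chi z,\qquad\log h_0\le-2\sqrt{\frac{f_0-1}{4f_0-1}}\ \operatorname{arccosh}\frac{2f_0-1}{\sqrt{f_0}}.\tag{30}$$

## 6 Examples

### 6.1 Quantum Black Holes with a Time Delay

The Dymnikova [16] and Bonanno–Reuter [17] metrics studied in [3] have $f=h$. One can add a time delay to such models by setting $h=Gf$, as proposed for Planck stars in [18]. Assume $G=1+o(1/r)$. By (2), the NEC then requires

$$0\le1-G(z)\le\frac{2^{4/3}\chi}{z\,f(z)}\times\begin{cases}e^{-z^3/z_*^3}&\text{(Dymnikova)},\\ \tilde\omega/(\tilde d(z)^2+\tilde\omega)&\text{(Bonanno–Reuter)},\end{cases}$$

at every radius outside the horizon, in the notation of [3]. In the first case the deformation is smaller than every power of $u$, so the expansion coefficients cannot detect this bound.

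### 6.2 A Two-Term Deformation

Let $\phi=1+\omega_1u+\omega_2u^2$ and $\psi=1+\gamma_1u+\gamma_2u^2$ hold down to the distance $d_c=1/u_c$. With $\kappa=\Lambda-1$, eq. (24) gives the necessary conditions

$$\omega_2-\gamma_2\le(\gamma_1-\omega_1)\,d_c,\qquad\gamma_2+\kappa\omega_2\le-(\gamma_1+\kappa\omega_1)\,d_c .$$

## 7 Conclusions

We have determined the exact range (20) of the metric functions at any radius $z>2\chi$ under the NEC, WEC, DEC and SEC, and shown that the FEC leaves them free. For the first three conditions, every value of $h$ below the Schwarzschild one is reproduced, together with the value of $f$, by a single domain wall bubble. This yields the optimal wedge (2), the inequality (18) and, for black holes, the bounds (27). If a metric violates (2), (18) or (20) at one radius, it violates the corresponding energy condition at that radius or further out.

Our conditions are complete for the values of $f$ and $h$ at one radius. They do not guarantee that a given pair of functions obeys an energy condition. For black holes obeying the DEC, we have shown only that the values lie in $\mathcal R_1\cap\{f\le1\}$; the exact region in that case remains open. The extension to rotating space-times is open as well.

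## A Smooth Realisations

**Thin layers.** Start from the Schwarzschild metric of mass $\chi'\in\mathbb R$, and integrate (5) inwards with

$$E=\sigma P+2\alpha(\lambda),\qquad Q=-E+\vartheta\,\alpha(\lambda),\qquad\vartheta\in\{0,1\}.\tag{31}$$

Here $\sigma\in[-1,1]$ may depend smoothly on $\lambda$. The function $\alpha\ge0$ is smooth, has integral $a$, and is supported in $[R,R+\eta]$ with $R>\max\{0,2\chi'\}$. By (3),

$$rP'=\beta P-\alpha\,(3-2\vartheta+1/f)$$

for a continuous function $\beta$. Since $P=0$ outside the layer, $P\ge0$ everywhere. Comparing (31) with (6) shows that:

- the NEC always holds;
- the WEC holds for $\sigma\ge0$;
- the DEC holds for $\sigma=1$;
- the SEC holds for $\vartheta=1$, since then $E+P+2Q=(1-\sigma)P$.

For $\alpha\le0$ and $(\sigma,\vartheta)=(1,0)$, the same argument gives $E\le P\le0$ and $Q=-E$, so the FEC holds. In this case we take $a>-(R-2\chi')$, which keeps $v$ positive.

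Now let $\eta\to0$. The functions $r$, $h$, $v-\int_\lambda^\infty\alpha$ and $w-\vartheta\int_\lambda^\infty\alpha$ obey equations whose right-hand sides are bounded near the initial data, uniformly in $\eta$. They therefore change by $O(\eta)$ across the layer. In the limit, $r$ and $h$ are continuous, while $v$ and $w$ jump inwards by $a$ and $\vartheta a$. By continuous dependence on initial data, the solutions also converge on compact intervals further in. For $\vartheta=0$ the limit is the $\sigma$-bubble. For $\vartheta=1$ it has a shell across which $K$ is continuous.

**Restoring the mass.** Suppose $\chi'<\chi$. Set $P=0$ and $f=1-2m(r)/r$, where $m$ rises smoothly from $\chi'$ to $\chi$ on $[\ell,2\ell]$. This is a cluster of the type introduced in [19]. It has $E\ge0$ and $Q=E(1-f)/(4f)$, so it obeys all four conditions for large $\ell$. Normalising $h(\infty)=1$ multiplies the inner $h$ by a constant $1+O(1/\ell)$, which leaves $E,P,Q$ unchanged. Every value that can be approximated with mass $\chi'$ can thus be approximated with mass $\chi$.

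**The region $\mathcal S$.** Given $(f_0,h_0)\in\mathcal S$, take $\chi'=z(1-h_0)/2\le\chi$ and $\sigma=\vartheta=1$. Choose $a=z(\sqrt{f_0h_0}-h_0)\ge0$ and let $R\downarrow z$. The resulting metrics obey all four conditions, and their values at $z$ tend to $(f_0,h_0)$.

## B Completion to Black Holes

It suffices to treat a dense subset of each region. In every case we restore the mass as in Appendix A. We use the fact that (11) has a simple horizon when $\mu>0$ and $A\ge0$. The sign of $A$ is that of $P=3Ar^2/k^2$.

**NEC.** A point of (26) with $h_0<h_S(z)$ is the value of a $(-1)$-bubble with $R>z$ and $(1-k_0)R\le3\chi$. Decreasing $R$ slightly makes $\mu>0$. The smoothed bubble then has the interior (11) and is a black hole.

If $h_S(z)\le h_0<(1+2k_0)/3$, we use a $(-1)$-bubble of mass $\chi'=z(1-h_0)/2$ with $R\downarrow z$. It has $6\mu\to z(1+2k_0-3h_0)>0$.

**WEC.** Let $f_0<1$. For $h_0<h_S(z)$ we use a smoothed $0$-bubble of mass $\chi$. Otherwise we use one of mass $z(1-h_0)/2$ with $R\downarrow z$. Near $z$ we then have $E=Q=0$, $P\ge0$ and $f=1-2m/r$, with constant $m>0$.

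On a short interval $(r_1,r_2)$ just below $z$, keep $f$ and replace $P$ by $\zeta P$, where

$$\zeta=\Big[1+\exp\Big(\frac1{r-r_1}-\frac1{r_2-r}\Big)\Big]^{-1}.$$

Determine $h$ from (3). The new tangential pressure satisfies

$$2Q=\zeta(1-\zeta)P\Big[\frac r{(r-r_1)^2}+\frac r{(r_2-r)^2}-\frac P{2f}\Big],$$

which is non-negative if the interval is short enough. For $r<r_1$ the metric is a Schwarzschild black hole of mass $m$, with a rescaled time.

**SEC.** We may assume that $(f_0,h_0)\ne(1,1)$. If $f_0>1$, we may also assume that both inequalities in (30) are strict, since lowering $f_0$ slightly makes them so. We first construct the exterior, distinguishing two cases.

If $z(1-h_0)/2>K_*$, we use the construction for $\mathcal S$ in Appendix A, with $\chi'=z(1-h_0)/2$.

Otherwise $f_0>1$. Take (29) with $\bar K=\chi'\in(K_*,\chi)$, so close to $K_*$ that $\bar h(\infty)<1$. Since $h_0>1-2\chi'/z$, there is a radius $R>z$ at which $\bar h=1-2\chi'/R$. The solution has $E=P>0$, so $\bar k$ increases, and its limit is $\sqrt{\bar h(\infty)}<1$. Hence $\bar v=R\bar h/\bar k>R-2\chi'$ at $R$. A layer with $\sigma=\vartheta=1$ therefore joins it, in the limit $\eta\to0$, to the Schwarzschild metric of mass $\chi'$.

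In both cases, $kr-w$ at $z$ tends to $\chi'-K_*>0$. On a short interval below $z$, let $\sigma$ pass smoothly from $1$ to $-1$ going inwards, with $\alpha=0$. This preserves the SEC and keeps $kr-w$ positive. Further in, the metric is (11) with $\mu>0$ and $A\ge0$, and so it has a horizon.
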